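# A Short Proof of the Convergence Rate for Median-of-Means Weighted Filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vishwanath, Sriperumbudur, Fukumizu and Kuriki showed that weighting a contaminated point cloud by a median-of-means distance function (MoM Dist) recovers the persistence diagram of the underlying support at a nearly optimal rate. We prove their theorem, with its stated constants, from two short lemmas. The first uses the triangle inequality to bound the bottleneck error by twice the maximum of MoM Dist on the support. The second bounds that maximum by Markov's inequality. The only topological input is the classical stability theorem for sublevel sets. The argument also proves their theorem on sublevel filtrations, and it removes the logarithm from both rates when the number of outliers grows polynomially.

## 1. Introduction

Let $\mathbb X\subset\mathbb R^d$ be the compact support of a probability measure. The persistence diagram of $\mathbb X$ records how the homology of its $t$-neighbourhood changes as $t$ grows. One would like to estimate this diagram from $n$ sample points, of which $m$ have been chosen by an adversary. The neighbourhoods of the sample itself are unsuitable, because a single point placed in a hole of $\mathbb X$ can substantially change the time at which that hole is filled.

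Vishwanath, Sriperumbudur, Fukumizu and Kuriki (2022), henceforth VSFK, split the sample into $Q>2m$ blocks and define $\mathsf d_{n,Q}$ as the median of the distances to the blocks. They then delay the growth of the ball around each sample point by the value of $\mathsf d_{n,Q}$ there. Their main result is the theorem titled "$\mathsf d_{n,Q}$-weighted filtration" in their Section 6. It gives a confidence bound and a convergence rate for the resulting diagram. The purpose of this note is to give a short proof of it.

### 1.1 Contributions

The proof concerns a single random variable, $R=\max_{x\in\mathbb X}\mathsf d_{n,Q}(x)$.

- **(I)** The bottleneck error is at most $2R$. This follows by comparing the estimator directly with the distance function of $\mathbb X$ (Lemma 1).
- **(II)** If $R$ is large, then $\mathsf d_{n,Q}$ is large on a whole ball. A first-moment estimate therefore turns a bound at one fixed point into a tail bound for $R$ (Lemma 2).
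- **(III)** Substituting into this tail bound gives the theorem of VSFK with a narrower confidence band. For $m=cn^\epsilon$ with $0<\epsilon<1$, it also improves the rate from $(\log n/n^{1-\epsilon})^{1/b}$ to $(1/n^{1-\epsilon})^{1/b}$ (Theorem 3).

### 1.2 Related Work

The only earlier proof known to us is that of VSFK. Its geometric part passes through two intermediate weighted filtrations. It uses stability with respect to the weights, stability with respect to the centres, and two interleaving lemmas for nested sets of centres. Its probabilistic part applies the covering-number bound of Chazal et al. (2015) to each block, combines the blocks by a Chernoff–Hoeffding inequality, and inverts the result with the Lambert function. None of these steps is needed here.

We do reuse two elementary observations of VSFK, and prove both again: $\mathsf d_{n,Q}$ is $1$-Lipschitz, and it dominates the distance to the inliers.

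Weighted filtrations were developed by Buchet et al. (2016) and Anai et al. (2019). Their description as sublevel sets, given in (2) below, comes from those papers. The largest weight on the signal already appears as an error term in Anai et al. and in VSFK.

The probabilistic devices are also classical. A union bound over sets of bad blocks is a standard way to analyse a median of means; see Lugosi and Mendelson (2019) for background. Computing the expected measure of a random set by Fubini's theorem is due to Robbins (1944). Passing from an uncovered set of small measure to a full covering by larger balls is in the spirit of Rogers (1957). Our contribution is to apply these devices to the median itself instead of to the individual blocks.

Mahato and Dhar (2026a, 2026b) study robust persistence through trimming and through a Huberized distance-to-measure. Their results concern different estimators.

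### 1.3 Organization

Section 2 fixes the setting, Section 3 states the results, and Section 4 discusses their scope. All proofs are in Appendix A.

## 2. Preliminaries

### 2.1 Definitions and Notations

Write $B(x,r)$ for the closed Euclidean ball, which is empty if $r<0$. For a nonempty compact set $K$, write $\mathsf d_K(y)=\min_{x\in K}\|x-y\|$. For $a,b>0$, let $\mathcal P(\mathbb X,a,b)$ be the class of probability measures $\mu$ with compact support $\mathbb X$ such that

$$
\mu\big(B(x,r)\big)\ \ge\ 1\wedge ar^b\qquad\text{for all }x\in\mathbb X,\ r\ge0. \tag{1}
$$

**Sampling Setting ($\mathscr S$).** The points $X_1^*,\dots,X_n^*\in\mathbb X$ are i.i.d. from $\mu\in\mathcal P(\mathbb X,a,b)$. We observe random points $\mathbb X_n=\{X_1,\dots,X_n\}\subset\mathbb R^d$, where $X_i\ne X_i^*$ for at most $m$ indices $i$. The altered indices and their new values may depend on the whole clean sample.

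This includes the setting of VSFK, in which $n-m$ observations are i.i.d. and the others are arbitrary. Indeed, one can take independent fresh draws as the $X_i^*$ at the outlying indices.

**Definition (MoM Dist; VSFK).** Fix disjoint sets $I_1,\dots,I_Q\subset\{1,\dots,n\}$, each of size at least $\lfloor n/Q\rfloor$, and let $S_q=\{X_i:i\in I_q\}$. Then

$$
\mathsf d_{n,Q}(y)=\operatorname{median}\big\{\mathsf d_{S_1}(y),\dots,\mathsf d_{S_Q}(y)\big\}.
$$

For even $Q$, the median is the average of the two middle values. Index sets drawn at random, independently of the clean sample, are covered by conditioning on them.

We use two properties of the median.

- If more than half of the values are at least $v$, then so is the median. The same holds with "at most".
- Moving every value by at most $\eta$ moves the median by at most $\eta$. Since each $\mathsf d_{S_q}$ is $1$-Lipschitz, so is $\mathsf d_{n,Q}$.

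### 2.2 Background on Persistent Homology

Fix a homological degree and a coefficient field. For $f:\mathbb R^d\to[0,\infty)$, let $V[f]$ be the filtration by the sets $\{f\le t\}$, and let $\operatorname{dgm}V[f]$ be its persistence diagram. The target of inference is the diagram of $V[\mathbb X]=V[\mathsf d_{\mathbb X}]$. Diagrams are compared in the bottleneck distance $W_\infty$.

**Proposition (Stability; Chazal et al., 2016, Corollary 3.34 and the isometry theorem).** *Let $f,g:\mathbb R^d\to[0,\infty)$ be continuous and tend to infinity at infinity. Then their sublevel persistence modules are q-tame, so their diagrams are defined, and*

$$
W_\infty\big(\operatorname{dgm}V[f],\operatorname{dgm}V[g]\big)\le\|f-g\|_\infty .
$$

The theorem of VSFK concerns the weighted filtration $V[\mathbb X_n,\mathsf d_{n,Q}]$ with power parameter $p=1$. Its set at time $t$ is $\bigcup_iB\big(X_i,\,t-\mathsf d_{n,Q}(X_i)\big)$. Hence it is the sublevel filtration $V[h]$ of

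$$
h(y)=\min_{1\le i\le n}\big\{\mathsf d_{n,Q}(X_i)+\|y-X_i\|\big\}. \tag{2}
$$

## 3. Statistical properties of $V[\mathbb X_n,\mathsf d_{n,Q}]$

From now on, assume ($\mathscr S$) and $2m<Q\le n$. Denote the errors of the weighted and sublevel estimators by

$$
\Delta=W_\infty\big(\operatorname{dgm}V[\mathbb X_n,\mathsf d_{n,Q}],\operatorname{dgm}V[\mathbb X]\big),\qquad
\Delta'=W_\infty\big(\operatorname{dgm}V[\mathsf d_{n,Q}],\operatorname{dgm}V[\mathbb X]\big),
$$

and put

$$
R=\max_{x\in\mathbb X}\mathsf d_{n,Q}(x),\qquad N=\lfloor n/Q\rfloor,\qquad k=\lceil Q/2\rceil-m .
$$

Note that $1\le k\le Q$ and $k\ge (Q-2m)/2$. The first lemma is deterministic.

**Lemma 1 (Comparison).** *On $\mathbb R^d$,*

$$
\mathsf d_{\mathbb X}\le h\le\mathsf d_{\mathbb X}+2R
\qquad\text{and}\qquad
\mathsf d_{\mathbb X}\le\mathsf d_{n,Q}\le\mathsf d_{\mathbb X}+R .
$$

*Consequently, $\Delta\le2R$ and $\Delta'\le R$.*

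The second lemma controls $R$.

**Lemma 2 (Tail bound).** *Let $t>0$ and $u=1\wedge at^b$. Then*

$$
\Pr\{R>2t\}\ \le\ \frac{2^Q}{u}\,(1-u)^{kN}.
$$

Together they give the main result.

**Theorem 3 ($\mathsf d_{n,Q}$-weighted filtration).** *Let*

$$
\mathfrak g(\delta)=\left(\frac{Q\log(n/Q)}{an}+\frac{4Q\log(1/\delta)}{a(Q-2m)n}\right)^{1/b}.
$$

**(a)** *For every $0<\delta_1\le e^{-Q}$,*

$$
\Pr\{\Delta\le4\mathfrak g(\delta_1)\}\ge1-\delta_1. \tag{3}
$$

*In particular, if $\delta=\delta_1+\delta_2$ with $\delta_1,\delta_2\in(0,1)$ and $\delta_1\le e^{-(1+b)Q}$, then*

$$
\Pr\{\Delta\le2\mathfrak f\}\ge1-\delta,\quad\text{where}\quad
\mathfrak f=2\mathfrak g(\delta_1)+\left(\frac{\log(n-m)+4\log(1/\delta_2)}{a(n-m)}\right)^{1/b}. \tag{4}
$$

**(b)** *With $C_b=4^{1+1/b}\,e\,\Gamma(1+1/b)$,*

$$
\mathbb E\,\Delta\ \le\ C_b\left(\frac{Q}{Q-2m}\cdot\frac{Q+\log n}{an}\right)^{1/b}. \tag{5}
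$$

*In particular, if $m=cn^\epsilon$ and $Q=Cn^\epsilon$ with $0\le\epsilon<1$ and $C>2c$, then*

$$
\mathbb E\,\Delta\ \lesssim\ \left(\frac{n^\epsilon+\log n}{n}\right)^{1/b}\ \lesssim\ \left(\frac{\log n}{n^{1-\epsilon}}\right)^{1/b}, \tag{6}
$$

*with constants depending only on $a,b,c,C$.*

*All of these statements also hold with $2\Delta'$ in place of $\Delta$.*

**Remark.** Theorem 3 compares with the results of VSFK as follows.

**(i)** Statement (4) and the outer bound in (6) are exactly their main theorem. The versions of (3) and (6) for $2\Delta'$ contain the "Sublevel filtration" theorem of their Section 5. We do not need $Q$ to be odd or to divide $n$.

**(ii)** By (3), the second summand of $\mathfrak f$ and the parameter $\delta_2$ can be dropped. They arise in the original proof from a comparison between the inliers and $\mathbb X$, which Lemma 1 avoids.

**(iii)** For $0<\epsilon<1$, the first bound in (6) is of order $n^{-(1-\epsilon)/b}$. This is the order of the minimax lower bound stated in Section 3 of VSFK for integer $b\le d$. They suggest there that an additional logarithmic factor should be necessary. By (6), it is not necessary in this regime.

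## 4. Conclusion & Discussion

The shorter probabilistic argument and the better rate have the same source. VSFK ask that most blocks approximate all of $\mathbb X$ at once. Their bound therefore pays a covering factor of order $1/u$ for each bad block. The median needs less: each point of $\mathbb X$ must be close to most blocks, but these blocks may vary from point to point. Lemma 2 uses this freedom and pays the factor $1/u$ only once.

Like the original theorem, Theorem 3 is restricted to $p=1$ and requires $Q>2m$. We have not revisited the separate results of VSFK on stability for $p>1$, on influence, or on the adaptive choice of $Q$.

## Appendix A. Proofs

**Notation.** Write $f=\mathsf d_{n,Q}$. Moving each observation by at most $\eta$ changes $f$ by at most $\eta$ and $h$ by at most $3\eta$, uniformly on $\mathbb R^d$. So $f(x)$ is jointly continuous in $x$ and the data, and $R$, $\Delta$ and $\Delta'$ are measurable.

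### A.1 Proof of Lemma 1

Let $Z=\mathbb X_n\cap\mathbb X$. At least $Q-m>Q/2$ blocks are unaltered, and these are subsets of $Z$. Hence

$$
f\ \ge\ \mathsf d_Z\ \ge\ \mathsf d_{\mathbb X}. \tag{7}
$$

It follows that $h(y)\ge\min_i\{\mathsf d_{\mathbb X}(X_i)+\|y-X_i\|\}\ge\mathsf d_{\mathbb X}(y)$ for every $y\in\mathbb R^d$.

For the upper bounds, let $x\in\mathbb X$ be a nearest point to $y$. Since $f$ is $1$-Lipschitz, $f(y)\le R+\mathsf d_{\mathbb X}(y)$. By (7), some sample point $z\in Z$ satisfies $\|z-x\|\le f(x)\le R$. Also $f(z)\le R$, because $z\in\mathbb X$. Therefore

$$
h(y)\ \le\ f(z)+\|z-x\|+\|x-y\|\ \le\ 2R+\mathsf d_{\mathbb X}(y).
$$

The functions $\mathsf d_{\mathbb X}$, $f$ and $h$ are continuous and tend to infinity at infinity. Stability now gives $\Delta\le2R$ and $\Delta'\le R$. ∎

### A.2 Proof of Lemma 2

Fix $x\in\mathbb X$. If $f(x)>t$, then at least $\lceil Q/2\rceil$ of the blocks $S_q$ miss $B(x,t)$. At most $m$ blocks were altered, so at least $k$ of the clean blocks $\{X_i^*:i\in I_q\}$ miss $B(x,t)$.

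There are at most $2^Q$ ways to choose $k$ clean blocks, and each choice contains at least $kN$ independent draws from $\mu$. By (1),

$$
\Pr\{f(x)>t\}\le2^Q(1-u)^{kN}.
$$

Let $U=\{x\in\mathbb X:f(x)>t\}$. If $R>2t$, then $f(x_0)>2t$ for some $x_0\in\mathbb X$. By the Lipschitz property, $U$ then contains $\mathbb X\cap B(x_0,t)$, so $\mu(U)\ge u$ by (1). Markov's inequality and Fubini's theorem give

$$
\Pr\{R>2t\}\ \le\ \frac{\mathbb E\,\mu(U)}{u}\ =\ \frac1u\int_{\mathbb X}\Pr\{f(x)>t\}\,d\mu(x)\ \le\ \frac{2^Q}{u}(1-u)^{kN}.\qquad∎
$$

### A.3 Proof of Theorem 3

By Lemma 1, it suffices to prove (3) and (5) with $2R$ in place of $\Delta$. When $at^b\ge1$, Lemma 2 gives $\Pr\{R>2t\}=0$. In each tail estimate below we may therefore assume $u=at^b<1$ and use

$$
\Pr\{R>2t\}\le 2^Qu^{-1}e^{-kNu}. \tag{8}
$$

**Part (a).** Put

$$
\nu=\frac nQ,\qquad L=\log\frac1{\delta_1}\ge Q,\qquad \lambda=\log\nu+\frac{4L}{Q-2m}\ge4 .
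$$

For $t=\mathfrak g(\delta_1)$ we have $u=\lambda/\nu<1$. Thus $\nu>\lambda>e$ and $Nu\ge(\nu-1)u\ge\lambda-1$. Also $k\lambda\ge k\log\nu+2L$, since $k\ge(Q-2m)/2$. By (8),

$$
\Pr\{R>2t\}\ \le\ 2^Q\,\frac\nu\lambda\,e^{k-k\lambda}
\ \le\ 2^Q\,\frac e\lambda\Big(\frac e\nu\Big)^{k-1}e^{-2L}
\ \le\ 2^Qe^{-2L}\ \le\ e^{-L}=\delta_1 .
$$

This proves (3). Statement (4) follows because $2\mathfrak f\ge4\mathfrak g(\delta_1)$ and $\delta\ge\delta_1$.

**Part (b).** Put $A=Q+\log n\ge1$ and $\tau=\big(A/(akN)\big)^{1/b}$. For $t=s\tau$ with $s\ge1$, we have $kNu=As^b$, and so $u^{-1}\le kN\le n$. By (8),

$$
\Pr\{R>2s\tau\}\ \le\ 2^Qn\,e^{-As^b}\ \le\ e^{A(1-s^b)}\ \le\ e^{1-s^b}.
$$

The bound $e^{1-s^b}$ holds trivially for $0\le s<1$ as well. Integrating over $s$,

$$
\mathbb E[2R]\ \le\ 4\tau\int_0^\infty e^{1-s^b}\,ds\ =\ 4e\,\Gamma(1+1/b)\,\tau .
$$

Since $k\ge(Q-2m)/2$ and $N\ge n/(2Q)$, this proves (5). Finally, when $m=cn^\epsilon$ and $Q=Cn^\epsilon$, the ratio $Q/(Q-2m)$ equals the constant $C/(C-2c)$, which gives (6). ∎
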